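# Optimal multimode spin squeezing via non-local dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaging a field beyond the standard quantum limit requires spin squeezing in the spatial modes that carry the signal. Non-local dissipation can favor a chosen mode, but whether it can reach the Heisenberg limit at an arbitrary wavevector has remained open. We prove that it can. A translationally invariant, purely dissipative channel takes a product state of $N$ spins to a squeezing parameter below $336/N$ at any target wavevector. If the range of the channel grows in time, it squeezes a whole band of $M$ modes to an average of order $M/N$, which no quantum state can improve by more than a constant factor. The preparation time is logarithmic in $N/M$. The bounds hold for the exact spin dynamics, allow $M$ to be a finite fraction of $N$, and extend to local noise and to higher dimensions.

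---

Spin squeezing turns entanglement into a sensitivity gain that can be read out with single-spin measurements [1,2]. For a uniform field only the collective spin matters, and its squeezing parameter can fall as $1/N$. A spatially varying field couples to many modes, which share the same spins and compete for their polarization.

Seetharam, Lerose, Fazio, and Marino proposed to select modes with dissipation whose spatial profile is programmable [3]. Using spin-wave theory, they found preferential squeezing at a target wavevector. They left open how to choose the profile and jump operator so as to approach the Heisenberg limit. Squeezed reservoirs reach that limit for the uniform mode [4–6], and dissipative schemes now reach it for two ensembles [7] and for field gradients and curvatures [8]. These solutions rest on exact dark states of a few collective spins, a structure that is absent at a generic wavevector. Squeezed waveguides give distance-dependent dissipation, which has been studied for collective squeezing and dimerized steady states [9,10]. Coherent protocols have squeezed a few modes [11], a staggered mode [12], or one Hadamard mode per run [13]. To our knowledge, no dissipative protocol has been shown to give optimal squeezing at a generic wavevector, or in a number of Fourier modes that grows with $N$.

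Here we give such protocols and prove their performance. They use no Hamiltonian, measurement, or feedback, and the proofs make no spin-wave approximation.

Consider a ring of $N$ spins $1/2$, initially all pointing down, with wavevectors $k\in 2\pi\mathbb Z/N$. We take the master equation of Ref. [3], in units $\kappa=1$,

$$
\dot\rho=\sum_{j,l}f_{jl}\Big(L_j\rho L_l^\dagger-\tfrac12\{L_l^\dagger L_j,\rho\}\Big),\qquad L_j=\cosh r\,S_j^-+\sinh r\,S_j^+ . \tag{1}
$$

The profile $f$ is real, positive semidefinite, and translationally invariant. The jump operator is that of a squeezed reservoir [4], and $r$ will increase linearly in time. Related ramps have been used for the uniform mode, with feedback [14] and with coherent driving [15].

Let $S_k^x=\sum_je^{-ikj}S_j^x$, and let $\mathcal B$ be a set of $M$ wavevectors. We define

$$
\xi_k^2=\frac{N\langle S^x_{-k}S^x_k\rangle}{\langle S^z_{\rm tot}\rangle^2},\qquad \bar\xi^2=\frac1M\sum_{k\in\mathcal B}\xi_k^2 . \tag{2}
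$$

For our states, $\xi_k^2$ is the parameter of Ref. [3] evaluated along $x$, except that their normalization has an extra factor of two at $k=\pi$. The average $\bar\xi^2$ sets the imaging error. Small rotations of the spins about $y$ are estimated by $S_j^x/\langle S_j^z\rangle$, and these observables commute. The part of the image that lies in $\mathcal B$ then has mean-square error $(M/N)\bar\xi^2$ per site.

An elementary bound, of the kind familiar from multiparameter squeezing [16], holds in every state:

$$
\sum_k\xi_k^{-2}\le N,\qquad\text{and hence}\qquad \bar\xi^2\ge M/N . \tag{3}
$$

It is derived, with all results below, in the Supplementary Information (SI). The initial state has $\xi_k=1$ for every $k$, so squeezing one mode must antisqueeze another in the same quadrature. This is consistent with the antisqueezing noticed in Ref. [3].

We first treat a few target modes.

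**Result 1.** *Let $\mathcal B=-\mathcal B$ be any set of $M$ wavevectors, with $N\ge16M^2$. Choose*

$$
f_{jl}=\frac1N\sum_{k\in\mathcal B}e^{ik(j-l)},\qquad r(t)=t/8 . \tag{4}
$$

*At time $T=4\ln(N/16M^2)$, the state satisfies $\bar\xi^2\le84M^2/N$.*

For $\mathcal B=\{k,-k\}$ the profile is a pure cosine and $\xi_k^2\le336/N$. This answers the question of Ref. [3] for every wavevector and either parity of $N$.

For large $M$, Result 1 misses Eq. (3) by a factor of order $M$. We close this gap for bands. Let

$$
h(k)=\frac1{1+4\chi^2\sin^2(k/2)},\qquad h_j=\frac1N\sum_ke^{ikj}h(k).
$$

The kernel $h_j$ is a periodized exponential of range close to $\chi$. Choose a set $\mathcal A=-\mathcal A$ of $p$ band centers and an integer $m\ge0$ with $2m+1\le N$. Let $\mathcal B$ consist of all wavevectors within $2\pi m/N$ of a center, so that $2m+1\le M\le p(2m+1)$. With $\chi_f=N/(2m+1)$ and a parameter $u$, the protocol is

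$$
f_{jl}=h_{j-l}\sum_{\alpha\in\mathcal A}e^{i\alpha(j-l)},\qquad \chi(t)=\sqrt{\chi_f/u}\;e^{t/4},\qquad r(t)=t/4 . \tag{5}
$$

It ends at $T=2\ln(u\chi_f)$, when $\chi=\chi_f$. For $\mathcal A=\{\pm k^*\}$ this is the damped cosine profile of Ref. [3], now with a growing range.

**Result 2.** *There are constants $u_*\in(0,1)$ and $C$, depending only on $p$, such that for $1/\chi_f\le u\le u_*$,*

$$
\bar\xi^2(T)\le\frac{C}{u\chi_f}\le\frac Cu\,\frac MN . \tag{6}
$$

Take $u=u_*$. If $u_*\chi_f<1$, the initial state already obeys the bound. Equations (3) and (6) thus fix the best attainable squeezing of a band to be of order $M/N$, uniformly in $N$, $M$, and the band centers. The imaging error per site is of order $(M/N)^2$, the Heisenberg limit for the $N/M$ spins in one resolution element. The result persists as $N\to\infty$ at fixed $\chi_f$, where the dissipation has a finite range.

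The protocol also tolerates local noise. Add independent spin loss, gain, and dephasing, with jump operators $S_j^-$, $S_j^+$, and $S_j^+S_j^-$. Assume that their rates are site independent and at most $f_{jj}e^{2r}/\eta$. A single spin scatters into the engineered channel at a rate of order $f_{jj}e^{2r}$, so $\eta$ plays the role of the single-atom cooperativity.

**Result 3.** *With this noise, and for $1/\chi_f\le u\le u_*\min(1,\eta)$, the protocol gives $\bar\xi^2(T)\le C[1/(u\chi_f)+u/\eta]$. A suitable choice of $u$ gives*

$$
\bar\xi^2\le C'\left[\frac MN+\sqrt{\frac{M}{N\eta}}\right], \tag{7}
$$

*where $C'$ depends only on $p$.*

The second term is the known cooperativity scaling of dissipative squeezing [6], with $N$ replaced by $N/M$. Results 2 and 3 also hold in any fixed dimension with a modified kernel (see the SI).

The mechanism is a competition between cooling and inversion. Where spins point down, the channel damps the modes of $L$, which squeezes $S^x$ by about $e^{-2r}$. Where they point up, it amplifies those modes. Optimal squeezing requires a finite density of flipped spins, so inverted regions occur and could dominate the variance. We control them with an exponential weight on the local excitation number. The ramp makes this weight decrease in time, and the decrease compensates the amplification. Weighted excitation counts and slowly varying weights have precedents in mean-field limits [17] and bosonic propagation bounds [18]. Two features make them effective here. The generator obeys an exact product rule, and the growth of $\chi$ in Eq. (5) makes all the filtered jump operators decay at a common rate.

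To implement Eq. (1), write $f=\sum_av_av_a^{T}$ with real $v_a$. Each term is the Raman scheme of Ref. [5] with site-dependent drive amplitudes $v_{aj}$, and rapid cycling through the terms gives Eq. (1) in the Trotter limit. One wavevector needs only the patterns $\cos kj$ and $\sin kj$. We have not shown that the sideband construction of Ref. [3] extends to this jump operator.

Our constants are far from optimized, and the squeezed state is prepared at a finite time, after which the channel is switched off. Result 2 bounds the band average, which is the imaging error, and does not bound each mode separately. Whether order $M/N$ is attainable by dissipation for an arbitrary scattered set of modes remains open.

**References**

[1] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992).
[2] L. Pezzè *et al.*, Rev. Mod. Phys. **90**, 035005 (2018).
[3] K. Seetharam, A. Lerose, R. Fazio, and J. Marino, arXiv:2101.06445.
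[4] G. S. Agarwal and R. R. Puri, Phys. Rev. A **41**, 3782 (1990).
[5] E. G. Dalla Torre *et al.*, Phys. Rev. Lett. **110**, 120402 (2013).
[6] P. Groszkowski, M. Koppenhöfer, H.-K. Lau, and A. A. Clerk, Phys. Rev. X **12**, 011015 (2022).
[7] M. Mamaev, M. Koppenhöfer, A. Pocklington, and A. A. Clerk, arXiv:2407.00721.
[8] A. Chu, M. Mamaev, M. Koppenhöfer, M. Yuan, and A. A. Clerk, arXiv:2510.07616.
[9] S.-Y. Bai and J.-H. An, arXiv:2103.08184.
[10] R. Gutiérrez-Jáuregui, A. Asenjo-Garcia, and G. S. Agarwal, arXiv:2210.03141.
[11] E. S. Cooper, P. Kunkel, A. Periwal, and M. Schleier-Smith, Nat. Phys. **20**, 770 (2024).
[12] Y. Trifa, M. Fattori, and L. Pezzè, arXiv:2608.27132.
[13] Y. Baamara, M. Gessner, and A. Sinatra, arXiv:2208.00640.
[14] L. K. Thomsen, S. Mancini, and H. M. Wiseman, arXiv:quant-ph/0208160.
[15] P. Groszkowski *et al.*, Phys. Rev. Lett. **125**, 203601 (2020).
[16] M. Gessner, A. Smerzi, and L. Pezzè, Nat. Commun. **11**, 3817 (2020).
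[17] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
[18] J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

---

# Supplementary Information

We first prove Eq. (3) and reduce the squeezing parameter to two simpler quantities. We then derive exact identities for weighted observables and use them to prove Results 1–3.

Throughout, $\sigma_j=S_j^-$, $n_j=\sigma_j^\dagger\sigma_j$, $\hat n=\sum_jn_j$, $c=\cosh r$, $s=\sinh r$, and $f_0=f_{jj}$. The state is invariant at all times under translations and under a $\pi$ rotation about $z$. In particular, its mean transverse spin vanishes.

## S1. Finite wavevector squeezing parameter

Let $X_k=\langle S^x_{-k}S^x_k\rangle$ and $Y_k=\langle S^y_{-k}S^y_k\rangle$. Since $[S_k^x,S_{-k}^y]=iS^z_{\rm tot}$, the Cauchy–Schwarz inequality gives $\langle S^z_{\rm tot}\rangle^2\le4X_kY_k$. Hence $\xi_k^{-2}\le4Y_k/N$. Parseval's identity gives $\sum_kY_k=N^2/4$, which proves the first part of Eq. (3). The second follows because the arithmetic mean is at least the harmonic mean.

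If each mode may use its own transverse direction, the conjugate variance is at most $X_k+Y_k$. The bound then weakens only to $\bar\xi^2\ge M/2N$.

Define $\tilde L_k=N^{-1/2}\sum_je^{-ikj}L_j$, $V_k=\langle\tilde L_k^\dagger\tilde L_k\rangle$, and $\bar n=\langle\hat n\rangle/N$. We have

$$
S_k^x=\tfrac12\sqrt N\,e^{-r}(\tilde L_k+\tilde L_{-k}^\dagger),\qquad[\tilde L_k,\tilde L_k^\dagger]\le1 .
$$

Therefore $X_k\le\frac N2e^{-2r}(V_k+V_{-k}+1)$. For $\mathcal B=-\mathcal B$, this gives

$$
\bar\xi^2\le\frac{e^{-2r}}{(1-2\bar n)^2}\Big(2+\frac4M\sum_{k\in\mathcal B}V_k\Big). \tag{S.1}
$$

## S2. Dynamics of weighted observables

The jump operators satisfy

$$
[L_j,L_l]=0,\qquad[L_j^\dagger,L_l]=\delta_{jl}(2n_j-1),\qquad\partial_rL_j=L_j^\dagger .
$$

The adjoint generator is $\mathcal L^\dagger O=\frac12\sum_{jl}f_{jl}(L_j^\dagger[O,L_l]+[L_j^\dagger,O]L_l)$. Write $L[a]=\sum_ja_jL_j$, and similarly for other site operators. Any $J=L[a]$ commutes with every $L_l$. For every operator $W$, it follows that

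$$
\mathcal L^\dagger J=\sum_ja_j\big(n_j-\tfrac12\big)(fL)_j, \tag{S.2}
$$

$$
\mathcal L^\dagger(J^\dagger WJ)=J^\dagger(\mathcal L^\dagger W)J+(\mathcal L^\dagger J)^\dagger WJ+J^\dagger W\mathcal L^\dagger J . \tag{S.3}
$$

To check Eq. (S.3), expand $[J^\dagger WJ,L_l]=[J^\dagger,L_l]WJ+J^\dagger[W,L_l]J$ and commute $L_j^\dagger$ past $J^\dagger$. The other half of the generator is treated in the same way.

We use the weights

$$
W=e^Q\ge1,\qquad Q=\sum_j\mu_jn_j,\qquad0\le\mu_j\le e^{-2r},
$$

and write $(A,B)_W=\langle A^\dagger WB\rangle$ and $\|A\|_W^2=(A,A)_W$. Set $\beta_j=\sinh(\mu_j/2)$ and $K_j=c\sigma_j-s\sigma_j^\dagger$. Then

$$
L_j^\pm:=W^{\pm1/2}L_jW^{\mp1/2}=\cosh(\mu_j/2)L_j\mp\beta_jK_j .
$$

With $\operatorname{Re}$ denoting the Hermitian part,

$$
W^{-1/2}(\mathcal L^\dagger W)W^{-1/2}=\operatorname{Re}\sum_{jl}f_{jl}(L_j^+)^\dagger(L_l^+-L_l^-).
$$

Direct multiplication gives $\operatorname{Re}L_j^\dagger K_l=\operatorname{Re}\sigma_j^\dagger\sigma_l-s^2\delta_{jl}(1-2n_j)$. We obtain the exact identity

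$$
\begin{aligned}
W^{-1/2}(\mathcal L^\dagger W)W^{-1/2}={}&2\sum_{jl}f_{jl}\beta_j\beta_lK_j^\dagger K_l-\sum_{jl}f_{jl}\sinh\!\Big(\frac{\mu_j+\mu_l}2\Big)\sigma_j^\dagger\sigma_l\\
&+f_0s^2\sum_j\sinh\mu_j\,(1-2n_j).
\end{aligned}\tag{S.4}
$$

Its first order in a uniform $\mu$ gives

$$
d\bar n/dt\le f_0s^2 . \tag{S.5}
$$

We need two further estimates. For real $v$, put $X=S^x[v]$, $Y=S^y[v]$, and $Z=\sum_jv_j^2S_j^z\ge-|v|^2/2$. Then $K[v]=e^{-r}X-ie^rY$ and $\sigma[v]^\dagger\sigma[v]=X^2+Y^2+Z$. Bounding $e^{-2r}X^2$ by $e^{2r}X^2$ gives

$$
\begin{aligned}
K[v]^\dagger K[v]&\le e^{2r}\sigma[v]^\dagger\sigma[v]+\tfrac12(e^{2r}-1)|v|^2,\\
K[v]K[v]^\dagger&\le e^{2r}\big(\sigma[v]^\dagger\sigma[v]+|v|^2\big).
\end{aligned}\tag{S.6}
$$

Next, for $J=L[a]$ we have $W^{1/2}J^\dagger=(L^+[a]+2K[a\beta])^\dagger W^{1/2}$, where $(a\beta)_j=a_j\beta_j$. Moreover,

$$
[L^+[a],L^+[a]^\dagger]=\sum_j|a_j|^2(\cosh\mu_j-\cosh2r\,\sinh\mu_j)(1-2n_j)\le|a|^2,
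$$

because the first bracket lies in $[-1,1]$ for $\mu_j\le e^{-2r}$. The triangle inequality yields

$$
\|J^\dagger\|_W\le\big(\|J\|_W^2+|a|^2\langle W\rangle\big)^{1/2}+2\big\langle W^{1/2}K[a\beta]K[a\beta]^\dagger W^{1/2}\big\rangle^{1/2}. \tag{S.7}
$$

## S3. Squeezing a set of wavevectors

In Eq. (4), $f=\sum_{a=1}^Mv_av_a^T$ is a projector, with real orthonormal $v_a$, and $f_0=M/N$. Put $\epsilon=e^{-2r}=e^{-t/4}$ and choose uniform weights $\mu=\delta\epsilon$ with $\delta\le1$.

We first bound the weight. Insert Eq. (S.6) into Eq. (S.4). The coefficient of $\sum_a\sigma[v_a]^\dagger\sigma[v_a]$ is $2\beta^2e^{2r}-\sinh\mu\le0$. The remaining terms are at most

$$
M\big[\beta^2(e^{2r}-1)+s^2\sinh\mu\big]\le\frac{M\delta}4\Big(1+\frac{\epsilon^2}5\Big)(1-\epsilon)(1-\epsilon+\delta\epsilon)\le\frac{M\delta}4 .
$$

Here we used $s^2=(1-\epsilon)^2/4\epsilon$, $\sinh\mu\le\mu(1+\mu^2/5)$, and $4\beta^2\le\mu^2(1+\mu^2/5)$. Thus

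$$
(\partial_t+\mathcal L^\dagger)W\le\tfrac14W(M\delta-Q). \tag{S.8}
$$

Initially $\langle W\rangle=1$, and Jensen's inequality gives $\langle WQ\rangle\ge\langle W\rangle\ln\langle W\rangle$. Hence $\langle W\rangle\le e^{M\delta}$ at all times.

Now fix $\delta=1/2M$. Applying the last bound with $\delta$ and with $2\delta$, and using $Q\le\sinh Q$, gives

$$
\langle W\rangle\le\sqrt e<1.65,\qquad\langle WQ\rangle\le\tfrac12(\langle W^2\rangle-1)<0.86 .
$$

Let $J_a=L[v_a]$ and $F=\sum_a\|J_a\|_W^2$. Then $F(0)=0$ and $F\ge\sum_{k\in\mathcal B}V_k$. Equation (S.2) gives

$$
(\partial_t+\mathcal L^\dagger)J_a=-\tfrac12J_a+\sum_bA_{ab}J_b+\tfrac18J_a^\dagger,\qquad A_{ab}=\sum_jv_{aj}v_{bj}n_j .
$$

The entries of $A$ commute with each other and with $W$. As a matrix, $A$ is positive, so it is bounded by its trace $M\hat n/N$. Equations (S.3) and (S.8) then give

$$
\dot F\le-\tfrac78F+\Big(\frac{2M}N-\frac\mu4\Big)\sum_a\langle J_a^\dagger W\hat nJ_a\rangle+\tfrac14\sum_a\|J_a\|_W\|J_a^\dagger\|_W .
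$$

The middle term is nonpositive for $t\le T$, because $\mu(T)=8M/N$.

For the last term we use Eqs. (S.6) and (S.7), with $\sum_a\sigma[v_a]^\dagger\sigma[v_a]\le\hat n$. The squares of the second terms in Eq. (S.7) sum to at most

$$
4\beta^2e^{2r}\langle W(\hat n+M)\rangle\le1.05\,\delta\,\langle W(Q+\tfrac12)\rangle<0.89/M .
$$

Writing $F=Mx^2$, we find

$$
\dot F\le\frac{Mx}4\Big(-\tfrac72x+\sqrt{x^2+1.65}+0.95\Big).
$$

The bracket is negative at $x^2=1/2$, so $F\le M/2$ up to time $T$.

Finally, Eq. (S.5) and $s^2\le e^{t/4}/4$ give $\bar n\le(M/N)e^{2r}\le1/16$. Equation (S.1) becomes $\bar\xi^2\le4(8/7)^2e^{-2r}$. At $e^{2r}=N/16M^2$ this is below $84M^2/N$, which proves Result 1.

## S4. Squeezing a band

In this section and the next, $C$ denotes constants that depend only on $p$ and may change from line to line. We use a large parameter $R\ge1$, to be fixed in terms of $p$, and $C$ is independent of $R$ until then. Distances $|j|$ are measured on the ring. During the protocol,

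$$
1\le\chi\le N,\qquad u_t:=e^{2r}/\chi=ue^{(t-T)/4}\le u .
$$

**Kernel and weights.** On the infinite chain, the Green function of $1-\chi^2\Delta$, with $\Delta$ the lattice Laplacian, is $(1+4\chi^2)^{-1/2}e^{-b|j|}$. Here $2\sinh(b/2)=1/\chi$, so $b\ge0.96/\chi$. Periodizing gives

$$
0<h_j\le\frac2\chi e^{-|j|/2\chi},\qquad\sum_jh_j=1 .
$$

In particular, $|f_{jl}|\le ph_{j-l}$, $\|f\|\le p$, and $f_0\le2p/\chi$. Choose

$$
\omega_j=\Big(1+\frac{|j|}{R\chi}\Big)^{-3/2},\qquad\mu_j=\delta e^{-2r}\omega_j,\qquad\delta=\frac{\min(1,\eta)}{R^2},
$$

with $\eta=\infty$ in the absence of noise. The following bounds are immediate:

$$
\omega_j\le\frac{\omega_l}{\omega_{j-l}},\qquad0\le\dot\omega_j\le\tfrac38\omega_j,\qquad\frac\chi3\le\sum_j\omega_j\le5R\chi, \tag{S.9}
$$

$$
h_j\le\frac{C\omega_j}\chi,\qquad\sum_jh_j(\omega_j^{-1}-1)\le\frac CR . \tag{S.10}
$$

At least $\chi$ sites have $|j|\le\chi$, and $\omega_j\ge1/3$ on those sites.

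**Evolution of the weight.** We bound the three terms of Eq. (S.4).

For the first, decompose $f$ into real rank-one matrices and apply Eq. (S.6). Since $e^{2r}\beta_j^2\le\delta\mu_j$, this term is at most $2p\delta Q+f_0\delta\sum_j\mu_j\le C\delta(Q+R)$. The third term is at most $C\delta R$ by Eq. (S.9).

For the second, write

$$
\sinh\frac{\mu_j+\mu_l}2=\sqrt{\mu_j\mu_l}+E_{jl}.
$$

The matrix $f_{jl}\sqrt{\mu_j\mu_l}$ is positive semidefinite, so its contribution is nonpositive. The remainder obeys

$$
0\le E_{jl}\le\tfrac12|\mu_j-\mu_l|+\tfrac\delta2(\mu_j+\mu_l)\le\mu_j\big(\omega_{j-l}^{-1}-1+\delta\,\omega_{j-l}^{-1}\big).
$$

Use $\pm(\sigma_j^\dagger\sigma_l+\sigma_l^\dagger\sigma_j)\le n_j+n_l$ and Eq. (S.10). The remainder then contributes at most

$$
\sum_jn_j\sum_l|f_{jl}|E_{jl}\le C(R^{-1}+\delta)Q .
$$

Altogether, $\mathcal L^\dagger W\le(C/R)W(1+Q)$. Equation (S.9) also gives $\partial_tQ\le(-\frac12+\frac38)Q$. For large $R$, therefore,

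$$
(\partial_t+\mathcal L^\dagger)W\le W\Big(\frac CR-\frac Q{16}\Big). \tag{S.11}
$$

The same argument applies to $W^2$. Jensen's inequality, as in Sec. S3, gives for large $R$

$$
\langle W(1+Q)\rangle\le\langle W^2\rangle\le e . \tag{S.12}
$$

**Filtered jump operators.** Let $h^\alpha$ be the positive semidefinite matrix with entries $h_{j-l}e^{i\alpha(j-l)}$, and set $J^\alpha=h^\alpha L$. These matrices commute, and $f=\sum_\alpha h^\alpha$. Thus $\ell:=fL=\sum_\alpha J^\alpha$.

Since $\chi^2\propto e^{t/2}$, we have $\partial_th^\alpha=-\frac12h^\alpha(1-h^\alpha)$. Combining this with Eq. (S.2) gives

$$
(\partial_t+\mathcal L^\dagger)J_j^\alpha=-\tfrac12J_j^\alpha-\tfrac12\sum_{\alpha'\ne\alpha}(h^{\alpha'}J^\alpha)_j+\sum_lh^\alpha_{jl}n_l\ell_l+\tfrac14(J_j^{-\alpha})^\dagger . \tag{S.13}
$$

Define

$$
F=\sum_{\alpha,j}\omega_j\|J_j^\alpha\|_W^2,\qquad G=\sum_{\alpha,j}\omega_j\langle J_j^{\alpha\dagger}WQJ_j^\alpha\rangle,
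$$

so that $F(0)=0$. Equations (S.3), (S.9), and (S.11) give

$$
\dot F\le\Big(\frac38+\frac CR\Big)F-\frac G{16}+2\operatorname{Re}\sum_{\alpha,j}\omega_j\big(J_j^\alpha,(\partial_t+\mathcal L^\dagger)J_j^\alpha\big)_W . \tag{S.14}
$$

We now insert the four terms of Eq. (S.13).

*Damping.* The first term contributes $-F$. For the second, the matrix $\omega^{1/2}h^{\alpha'}\omega^{-1/2}-h^{\alpha'}$ has entries bounded by $h_{j-l}(\omega_{j-l}^{-1}-1)$. Its norm is at most $C/R$ by Eq. (S.10). Since $h^{\alpha'}\ge0$, the second term contributes at most $CF/R$.

*Ramp.* Each $J_j^\alpha$ has the form $L[a]$ with $|a|^2\le2/\chi$. Split $a$ into real and imaginary parts in the last term of Eq. (S.7). For real $v$, Cauchy–Schwarz gives

$$
\sigma[v\beta]^\dagger\sigma[v\beta]\le|v|^2\sum_l\beta_l^2n_l\le|v|^2e^{-2r}Q .
$$

Equations (S.6) and (S.12) then give $\|J_j^{\alpha\dagger}\|_W\le\|J_j^\alpha\|_W+C/\sqrt\chi$. The fourth term contributes at most

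$$
\tfrac12F+C\sqrt{RF}\le\big(\tfrac12+\tfrac1{64}\big)F+CR .
$$

*Inversion.* Since $n_l$ is a projector commuting with $W$, the third term contributes at most

$$
2\sum_{\alpha,j,l}\omega_jh_{j-l}\|n_lJ_j^\alpha\|_W\|\ell_l\|_W\le C\sqrt{F\,\mathcal Y},
$$

where

$$
\mathcal Y=\sum_{\alpha,j}\omega_j\langle J_j^{\alpha\dagger}W\tilde n_jJ_j^\alpha\rangle,\qquad\tilde n_j=\sum_lh_{j-l}n_l .
$$

We used Cauchy–Schwarz, $\sum_j\omega_jh_{j-l}\le C\omega_l$, and $\|\ell_l\|_W^2\le p\sum_\alpha\|J_l^\alpha\|_W^2$.

To compare $\mathcal Y$ with $G$, let $Q_i$ and $W_i$ be the translates of $Q$ and $W$ centered at site $i$. For $|i-j|\le\chi$, Eqs. (S.9) and (S.10) give

$$
\tilde n_j\le C(u_t/\delta)\,Q_i .
$$

The operators $Q$ and $Q_i$ are nonnegative and commute. On each joint eigenvector, either $Q_i\le Q$ or $W\le W_i$. Consequently,

$$
WQ_i\le WQ+W_iQ_i .
$$

Average this over the sites $i$ with $|i-j|\le\chi$. The first term produces $G$. For the second, translation invariance gives

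$$
\langle J_j^{\alpha\dagger}W_iQ_iJ_j^\alpha\rangle=\langle J_{j-i}^{\alpha\dagger}WQJ_{j-i}^\alpha\rangle .
$$

The sum of these terms over $\alpha$ and $|i-j|\le\chi$ is at most $3G$. There are at least $\chi$ sites in the average, and $\sum_j\omega_j\le5R\chi$. Hence

$$
\mathcal Y\le C\frac{u_t}\delta(1+15R)\,G\le CR^3u_*G .
$$

The inversion term is therefore at most $F/64+CR^3u_*G$.

**Closing the estimate.** Since $\frac38-1+\frac12=-\frac18$, Eq. (S.14) becomes

$$
\dot F\le\Big(-\frac18+\frac1{32}+\frac CR\Big)F-\Big(\frac1{16}-CR^3u_*\Big)G+CR . \tag{S.15}
$$

Fix $R$ large enough for the preceding steps and for $C/R\le1/32$. Then fix $u_*\le1/64p$ so that $CR^3u_*\le1/16$. This gives $\dot F\le-F/16+CR$, and so $F\le16CR$ up to time $T$.

Using $W\ge1$ and translation invariance,

$$
F\ge\frac\chi{3N}\sum_{\alpha,k}h(k-\alpha)^2V_k .
$$

At time $T$, every $k\in\mathcal B$ has a center with $\chi_f|k-\alpha|\le\pi$, and thus $h(k-\alpha)\ge1/11$. It follows that

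$$
\sum_{k\in\mathcal B}V_k\le363(2m+1)F\le363MF . \tag{S.16}
$$

Equation (S.5) gives $\bar n\le2p\int_0^Tu_t\,dt\le8pu\le1/4$. Inserting these bounds and $e^{2r(T)}=u\chi_f$ into Eq. (S.1) proves Result 2.

## S5. Robustness to local noise

All noise rates are bounded by $\gamma=2pu_t/\eta$. Our choice of $\delta$ ensures that

$$
\gamma\sum_j\mu_j\le10p\,\delta R/\eta\le C/R . \tag{S.17}
$$

Let $\mathcal D_j^\dagger$ be the adjoint dissipator of a jump operator $P\in\{\sigma_j,\sigma_j^\dagger,n_j\}$. For any operators $A$ and $B$,

$$
\mathcal D_j^\dagger(AB)=(\mathcal D_j^\dagger A)B+A\,\mathcal D_j^\dagger B+[P^\dagger,A][B,P]. \tag{S.18}
$$

The weight factorizes over sites, so $\mathcal D_j^\dagger W\le C\mu_jW$, and likewise for $W^2$. By Eq. (S.17), Eqs. (S.11) and (S.12) remain valid.

For $J=L[a]$, apply Eq. (S.18) first to $B^\dagger B$ with $B=W^{1/2}J$, and then to $B$ itself. The resulting terms are controlled by three facts:

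- Each of $\mathcal D_j^\dagger W^{1/2}$, $[W^{1/2},P]$, and $[P^\dagger,W^{1/2}]$ equals $W^{1/2}$ multiplied on the left by a single-site operator of norm at most $C\mu_j$.
- The operator $W^{1/2}[J,P]$ has the same form, with norm at most $Ce^r|a_j|$.
- For each choice of $P$, $\sum_j\mathcal D_j^\dagger J=-J/2$. This only adds damping.

Dropping the damping, Cauchy–Schwarz bounds the noise contribution to $d\|J\|_W^2/dt$ by

$$
C\gamma\sum_j\Big(\mu_j\|J\|_W^2+\mu_je^r|a_j|\,\|J\|_W\langle W\rangle^{1/2}+e^{2r}|a_j|^2\langle W\rangle\Big).
$$

The middle term is bounded by the other two. Using Eqs. (S.12) and (S.17), the noise adds at most $CF/R+CR\gamma e^{2r}$ to Eq. (S.15).

Choose $R$ and $u_*$ as before. Since $\gamma e^{2r}$ increases in time,

$$
F(T)\le CR\big(1+\gamma(T)e^{2r(T)}\big).
$$

The excitation density satisfies $\bar n\le8pu(1+1/\eta)\le1/4$. Equations (S.1) and (S.16) now give $\bar\xi^2\le C[1/(u\chi_f)+u/\eta]$.

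To obtain Eq. (7), take $u=u_*\min(1,\sqrt{\eta/\chi_f})$. This choice is admissible if $\eta\chi_f\ge1$ and $u\chi_f\ge1$. If either condition fails, the initial value $\bar\xi^2=1$ already satisfies Eq. (7) for a suitable $C'$. This proves Result 3.

## S6. Higher dimensions

Consider a cubic torus of $N$ sites in dimension $d$, with sup-norm distances and cubic bands of $(2m+1)^d$ modes. Take

$$
h(k)=\Big[1+\Big(4\chi^2\sum_{i=1}^d\sin^2\frac{k_i}2\Big)^d\Big]^{-1},\qquad\chi_f^d=\frac N{(2m+1)^d},\qquad\chi^d=\sqrt{\chi_f^d/u}\;e^{t/4},
$$

with $r=t/4$ and $T=2\ln(u\chi_f^d)$. The identity $\partial_th=-\frac12h(1-h)$ is unchanged.

For $\chi\ge1$ and every multi-index $\nu$, the chain rule gives $|\partial^\nu h(k)|\le C_\nu\chi^{|\nu|}(1+\chi|k|)^{-2d}$. Integration by parts and periodization then give

$$
|h_j|\le C_A\chi^{-d}(1+|j|/\chi)^{-A}\qquad\text{for every }A>d .
$$

Choose $\omega_j=(1+|j|/R\chi)^{-3d/2}$, $\delta=\min(1,\eta)R^{-d-1}$, and $u_t=e^{2r}/\chi^d$. Again $0\le\dot\omega_j\le\frac38\omega_j$, and now $\chi^d/C\le\sum_j\omega_j\le C(R\chi)^d$. Equation (S.10) holds with $|h_j|$ and $\chi^d$ in place of $h_j$ and $\chi$.

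Apart from $h(k)\in[0,1]$ and a lower bound on $h(k)$ in the band, both of which still hold, these are the only properties used in Secs. S4 and S5. Those proofs therefore apply with site counts $\chi$ and $R\chi$ replaced by $\chi^d$ and $(R\chi)^d$. Results 2 and 3 follow with $\chi_f^d$ in place of $\chi_f$ and constants depending on $p$ and $d$.
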